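\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathrm{D}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A Sharp Converse to the Polarity Master Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The polarity master theorem of Jiang, Liu, and Liu attaches an incidence theorem to each quadrangulated surface satisfying a parity condition. We determine exactly the symmetric forms for which this condition is also necessary, among quadrangulations with simple one-skeleton. Over the complex numbers it is necessary in projective dimension at least eight, and in no smaller dimension.

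We also remove the dependence on the tiling from the known converses over division rings. Every simple point--hyperplane tiling of positive genus fails over every noncommutative division ring in dimension four. For Hermitian polarities on nonorientable surfaces we obtain a similar result under an isotropy assumption, and show that no assumption on the dimension alone can replace it.
\end{abstract}

\maketitle

\section{Introduction}

An incidence theorem asserts that certain relations among points and subspaces of a projective space force one more. Many such theorems, including those of Desargues and Pappus, can be proved by placing the relations on the faces of a surface and cancelling ratios along its edges. Richter-Gebert~\cite{RG} developed this idea for triangulations. The master theorem of Fomin and Pylyavskyy~\cite{FP} applies it to bipartite quadrangulations of oriented surfaces.

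Pylyavskyy and Skopenkov~\cite{PS} and K\"uhne and Larson~\cite{KL} study which theorems have proofs of this kind, and Izosimov~\cite{Iz} studies which tilings give true statements over division rings. Jiang, Liu, and Liu~\cite{JLL} add a polarity, which allows nonorientable surfaces. We ask when their topological hypotheses describe all the tilings that give true statements.

Let $\D$ be a division ring with an involutive anti-automorphism $\sigma$, and let $h$ be a nondegenerate $\sigma$-Hermitian form on a right $\D$-vector space $V$. Put $N=\dim V$ and $r=N-1\ge2$. When $\D=k$ is a field and $\sigma=\id$, the form is symmetric bilinear and we denote it by $\beta$.

Let $Q$ be a quadrangulation of a closed connected surface $S$. A \emph{realization} assigns points $[a_v]\in\mathbb P(V)$, not necessarily distinct, to the vertices, with $h(a_u,a_v)\ne0$ on every edge $uv$. A face with cyclic labels $A,C,B,D$ is \emph{coherent} if $A=B$, or $C=D$, or the line $AB$ meets $(CD)^\perp$. For a marked face $f_0$, we call $(Q,f_0)$ \emph{valid} if coherence of all other faces forces coherence of $f_0$ in every realization. The quadrangulation is \emph{simple} if it has no parallel edges. It is \emph{orientation-twisted} if the closed edge paths of odd length are exactly those that reverse orientation.

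The polarity master theorem \cite[Theorems~1.1 and~3.7]{JLL} states that, for a symmetric form, every orientation-twisted $(Q,f_0)$ is valid. Whether the converse holds depends on a single invariant.

\begin{definition}[Tangency index]
The \emph{tangency index} $\iota(h)$ is the largest $m$ such that $h$ has rank one on some subspace of dimension $m+1$. If there is no such subspace, put $\iota(h)=-1$.
\end{definition}

Such a subspace is spanned by a totally isotropic $m$-space and a nonisotropic vector orthogonal to it. Outside characteristic two, $\iota(h)$ is therefore the smaller of the Witt index and $\lfloor r/2\rfloor$.

\begin{theorem}[Sharp converse]\label{thm:main}
Let $\beta$ be a nondegenerate symmetric bilinear form over a field with at least four elements. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A simple marked quadrangulation is valid for $\beta$ if and only if it is orientation-twisted.
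\item $\iota(\beta)\ge4$.
\end{enumerate}
\end{theorem}

Thus the master theorem is an equivalence in $\mathbb P^r(\mathbb C)$ exactly when $r\ge8$. For a real form of signature $(p,q)$, it is an equivalence exactly when $p,q\ge4$ and $p+q\ge9$. In the projective plane, and in elliptic and hyperbolic space of every dimension, there are true all-but-one statements on simple tilings that violate the parity condition. The restriction on the field cannot be dropped: every marked quadrangulation is valid over $\Ftwo$, trivially, and over $\mathbb F_3$ \cite[Remark~6.7]{JLL}.

We next turn to Hermitian forms. By \cite[Theorem~1.5]{JLL}, an orientation-twisted $(Q,f_0)$ is valid if $S$ is a sphere, if $S$ is orientable and $\D$ is commutative, or if $\sigma=\id$. The same theorem shows that these conditions are necessary for simple $Q$ when $r\ge2d-1$, where $d$ is the degeneracy of the one-skeleton. Over finite fields the bound has a further term, logarithmic in the number of vertices. In the orientable case, Izosimov \cite[Section~6]{Iz} obtains necessity for $r\ge d-1$, and hence for $r\ge n_g$, where $n_g$ depends on the genus $g$ and $n_1=3$. Since $d$ can be of order $\sqrt g$, all these bounds grow with the genus. We replace them by absolute constants.

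\begin{theorem}[Hermitian converse in bounded dimension]\label{thm:hermitian}
Let $(Q,f_0)$ be a simple marked quadrangulation of $S$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $Q$ is orientation-twisted, $S$ is orientable of positive genus, and $r\ge4$. Then $(Q,f_0)$ is valid if and only if $\D$ is commutative.
\item Suppose that $Q$ is orientation-twisted, $S$ is nonorientable, and $\iota(h)\ge3$. Then $(Q,f_0)$ is valid if and only if $\sigma=\id$.
\item Suppose that $Q$ is not orientation-twisted and $\iota(h)\ge4$. If $|\D|\ge5$, or if $|\D|=4$ and $\sigma=\id$, then $(Q,f_0)$ is not valid.
\end{enumerate}
\end{theorem}

The proof of (a) works for point--hyperplane tilings over any division ring, with or without an involution. It shows that one may take $n_g=4$ for every $g$. In (b), some isotropy is indispensable. Recall that $h$ is \emph{anisotropic} if $h(x,x)\ne0$ for all $x\ne0$, as is the case for the standard form on $\mathbb C^N$.

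\begin{theorem}[Anisotropic forms]\label{thm:anisotropic}
For every $N\ge3$ there is a simple orientation-twisted marked quadrangulation of a nonorientable surface of Euler genus $O(N^4)$ that is valid for every $N$-dimensional anisotropic Hermitian form over a field.
\end{theorem}

The constant in Theorem~\ref{thm:hermitian}(c) is optimal by Theorem~\ref{thm:main}. We do not know whether $r\ge3$ suffices in (a), or whether $\iota(h)\ge1$ or $\iota(h)\ge2$ suffices in (b).

Section~\ref{sec:prelim} reduces the construction of counterexamples to a problem about edge weights. Section~\ref{sec:upper} solves it with weights concentrated near a short cycle, and proves Theorem~\ref{thm:hermitian}. Section~\ref{sec:trees} builds quadrangulations from trees and proves Theorem~\ref{thm:anisotropic}. Section~\ref{sec:sharp} combines that construction with a probabilistic argument to complete the proof of Theorem~\ref{thm:main}.

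\section{Preliminaries}\label{sec:prelim}

We keep the conventions of \cite{JLL}. Each face has four distinct vertices and edges, and $h(xc,yd)=\sigma(c)h(x,y)d$. We write $\lambda\in H^1(S;\Ftwo)$ for the parity of the length of a closed edge path, and $w_1$ for the orientation class. Thus $Q$ is orientation-twisted when $\lambda=w_1$. All quadrangulations below are simple. For $U\subseteq V$ we put $\rad U=U\cap U^\perp$.

\subsection{Weightings and Defects}

A \emph{weighting} assigns $x(u,v)\in\D^\times$ to each oriented edge, with $x(v,u)=\sigma(x(u,v))$. A four-cycle $(a,c,b,d)$ is \emph{coherent} for $x$ if
\begin{equation}\label{eq:coherent}
x(a,c)\,x(b,c)^{-1}\,x(b,d)\,x(a,d)^{-1}=1.
\end{equation}
This condition does not depend on the initial vertex or the direction. For the weighting $x(u,v)=h(a_u,a_v)$ induced by a realization, it is geometric coherence \cite[Proposition~6.4]{JLL}. A noncoherent face is a \emph{defect}.

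\begin{lemma}[Moving a defect]\label{lem:move}
Suppose that $f$ is the only defect, and that the edge $e$ separates $f$ from $f'$. Changing only the weight of $e$, we can make $f'$ the only defect.
\end{lemma}

\begin{proof}
Given the weights of three edges of a face, exactly one weight of the fourth satisfies \eqref{eq:coherent}. The change that makes $f$ coherent therefore makes $f'$ noncoherent.
\end{proof}

\subsection{Signings}

A \emph{signing} assigns $\sgn(f,e)\in\{1,-1\}$ to each face $f$ and each of its edges $e$, so that the signs alternate around every face and the two signs at every edge are opposite.

\begin{lemma}\label{lem:sign}
A quadrangulation has a signing if and only if it is orientation-twisted.
\end{lemma}

\begin{proof}
Using a spanning tree, one sees that $\lambda=w_1$ exactly when there are local orientations at the vertices that disagree along every edge. Given such orientations, a positive rotation of an edge $e$ about either endpoint moves it into the same face. We say that this face \emph{follows} $e$. Put $\sgn(f,e)=1$ if $f$ follows $e$, and $-1$ otherwise. At each corner, a face follows exactly one of its two edges, so this is a signing.

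Conversely, given a signing, direct each corner from its positive edge to its negative edge. This orients a neighborhood of each vertex, and the orientations disagree along every edge.
\end{proof}

Given a signing and elements $x_e$ of an abelian group, put
\begin{equation}\label{eq:product}
\omega(f)=\prod_{e\subset\partial f}x_e^{\sgn(f,e)},
\qquad\text{so that}\qquad \prod_f\omega(f)=1.
\end{equation}
For $x_{uv}=\beta(a_u,a_v)$, the face $f$ is coherent exactly when $\omega(f)=1$, and \eqref{eq:product} is the cancellation that proves the master theorem.

\subsection{Isotropic Interpolation}\label{sec:interpolation}

Suppose that $\iota(h)\ge m\ge1$. Choose a vector $x_0$ with $c=h(x_0,x_0)\ne0$ and a totally isotropic subspace $W\subseteq x_0^\perp$ of dimension $m$. Replacing $h$ by $c^{-1}h$ and $\sigma$ by $c^{-1}\sigma(\cdot)c$ changes neither the polarity nor the truth of $\sigma=\id$. We may therefore assume that $h(x_0,x_0)=1$.

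Let $A$ be a linearly ordered set of vertices, and regard all other vertices as later than those of $A$. For any vertex $w$, let $A(w)$ be the set of its earlier neighbors in $A$. An \emph{$m$-frame} on $A$ is a family of row vectors $\varphi_v\in\D^m$, $v\in A$, such that $(\varphi_v)_{v\in A(w)}$ is left-linearly independent for every vertex $w$ of $Q$.

As in \cite[Theorem~6.10]{JLL}, we choose the vectors of a realization one at a time. Here the corrections lie in $W$, so the edges away from $A$ impose no conditions.

\begin{lemma}\label{lem:interpolation}
If $A$ has an $m$-frame, then every weighting that equals $1$ on all edges disjoint from $A$ is induced by a realization.
\end{lemma}

\begin{proof}
View each $\varphi_v$ as a functional on $W$. For $v\in A$, choose $p_v\in V$ with $h(p_v,\cdot)|_W=\varphi_v$. For $v\notin A$, put $p_v=x_0$. We seek $a_v=p_v+y_v$ with $y_v\in W$. Any two vertices outside $A$ then have pairing $1$. The remaining requirements are
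\[
\varphi_v(y_w)=x(v,w)-h(a_v,p_w)\qquad(v\in A(w)).
\]
By independence, they can be solved for $y_w$ once the vectors at the earlier vertices of $A$ have been chosen.
\end{proof}

\section{Counterexamples in Bounded Dimension}\label{sec:upper}

The assertions of validity in Theorem~\ref{thm:hermitian} are contained in \cite[Theorem~1.5]{JLL}. In this section we construct the counterexamples.

\subsection{Defects from Dual Cycles}

\begin{lemma}\label{lem:dual}
Let $\gamma$ be a simple cycle in the dual graph, and suppose that $q\in\D^\times$ satisfies
\begin{equation}\label{eq:monodromy}
\bigl(\sigma^{\lambda(\gamma)}(q)\bigr)^{(-1)^{\lambda(\gamma)+w_1(\gamma)}}\ne q.
\end{equation}
Then there is a weighting with exactly one defect that equals $1$ on every edge not crossed by $\gamma$.
\end{lemma}

\begin{proof}
Let $\gamma$ meet the edges and faces $e_1,f_1,e_2,\ldots,f_n,e_{n+1}=e_1$ in this order. Following one side of $\gamma$, call the endpoint of $e_i$ on that side $u_i$ and the other endpoint $u_i'$. Then $u_{n+1}=u_1$ if $w_1(\gamma)=0$, and $u_{n+1}=u_1'$ otherwise.

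Let $j$ be the number of faces $f_i$ in which $e_i$ and $e_{i+1}$ are opposite. On the chosen side, the boundary path of $f_i$ from $u_i$ to $u_{i+1}$ has length one in these faces, and length zero or two in the others. Closing up the union of these paths, by $e_1$ if necessary, gives $\lambda(\gamma)=j+w_1(\gamma)$ modulo two.

Put $q_i=x(u_i,u_i')$, and give all other edges weight $1$. By \eqref{eq:coherent}, coherence of $f_i$ means $q_{i+1}=\sigma(q_i)^{-1}$ in the opposite case, and $q_{i+1}=q_i$ otherwise. Start from $q_1=q$ and make $f_1,\ldots,f_{n-1}$ coherent. Since $q_{n+1}=\sigma^{w_1(\gamma)}(q)$, the last face is coherent exactly when $\sigma^j(q)^{(-1)^j}=\sigma^{w_1(\gamma)}(q)$. This is excluded by \eqref{eq:monodromy}.
\end{proof}

\subsection{Shortest Lassos}

\begin{lemma}\label{lem:lasso}
Let $|\D|\ge4$ and $0\ne\psi\in H^1(S;\Ftwo)$. There is an ordered vertex set $A$ with a $4$-frame, such that the subgraph induced on $A$ is connected and contains a vertex of $f_0$ and a cycle $C$ with $\psi(C)=1$. If $\psi=\lambda$, then $A$ has a $3$-frame.
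\end{lemma}

\begin{proof}
Fix a vertex of $f_0$ as root. A \emph{lasso} consists of a simple cycle $C$ with $\psi(C)=1$ and a path $t_0,\ldots,t_\ell$ to the root, where $\ell\ge0$, that meets $C$ only in $t_0$. Choose a lasso with the fewest vertices and, subject to this, with the shortest cycle. Let $A$ be its vertex set, so that $|A|=\ell+|C|$. Order $A$ by listing $t_\ell,\ldots,t_1$ first and $C$ last.

By minimality, $t_i$ has distance $i$ from $C$ in $Q$. Also $C$ has no chord, since a chord would give a shorter cycle with $\psi=1$ inside $A$.

Let $w\notin A$ have at least two neighbors on $C$. They divide $C$ into arcs, and one of these arcs, say $J$, forms with $w$ a cycle $C'$ with $\psi(C')=1$. The vertices of $C$ outside $J$ form a path $I$, possibly empty. If $|I|\ge2$, then $C'$ is shorter than $C$, and $I$ has an end $u\ne t_0$. The connected subgraph induced on $(A\cup\{w\})\setminus\{u\}$ then contains a better lasso. Hence $|I|\le1$, and the neighbors of $w$ on $C$ lie among three consecutive vertices. If there are three of them, then $w$ is not adjacent to $t_2$, since otherwise $C'$ and $t_2,\ldots,t_\ell$ would form a smaller lasso.

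It follows that, for every vertex $w$, inside or outside $A$, the set $A(w)$ is contained in a set of one of the following types:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item three consecutive vertices of $C$, together with $t_1$;
\item two vertices at distance at most two along $C$, together with $t_1$ and $t_2$;
\item $\{t_i,t_{i+1},t_{i+2}\}$ with $i\ge1$.
\end{enumerate}
Here symbols $t_i$ with $i>\ell$ are ignored.

Choose $g_1,\ldots,g_6\in\D^3$ with any three independent. For infinite $\D$ they can be chosen successively. For finite $\D$ with $|\D|\ge5$ take six points of a conic, and for $\mathbb F_4$ take a conic and its nucleus. A greedy coloring assigns $g_1,\ldots,g_5$ to the vertices of $C$ so that vertices at distance at most two along $C$ receive different vectors. Let $e\in\D^4\setminus\D^3$, and assign $e,\ e+g_6,\ g_1$ periodically to $t_1,t_2,t_3,\ldots$. This is a $4$-frame.

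Now let $\psi=\lambda$, so that every triangle has $\psi=1$. No triangle contains a vertex $t_i$ with $i\ge1$, since this would give a lasso with at most $\ell+2$ vertices. Hence no vertex is adjacent to both $t_i$ and $t_{i+1}$, for any $i\ge0$. Suppose that $w\notin A$ is adjacent to $t_1$ and to three vertices of $C$. Then $w$ lies on a triangle with two of them, giving a lasso with $\ell+3$ vertices. Thus $|C|=3$ and $w$ is adjacent to both $t_0$ and $t_1$, a contradiction.

So each $A(w)$ lies among three consecutive vertices of $C$, or in a set of type (2) with one of $t_1,t_2$ removed, or in some $\{t_i,t_{i+2}\}$ with $i\ge1$. Keep the vectors on $C$, and assign $g_6,g_6,g_1,g_1$ periodically to $t_1,t_2,\ldots$. This is a $3$-frame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hermitian}\textup{(b)} and~\textup{(c)}]
In (b), assume that $\sigma\ne\id$, so that $|\D|\ge4$, and take $\psi=\lambda=w_1$. In (c), take $\psi=\lambda+w_1$. Normalize $h$ as in Section~\ref{sec:interpolation}, and choose $A$ and $C$ by Lemma~\ref{lem:lasso}.

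Let $\Delta$ be the subgraph of the dual graph formed by the duals of the edges meeting $A$. It is the one-skeleton of the union of the closed dual cells of the vertices in $A$. This union is connected and contains $C$. Therefore $\Delta$ is connected, contains $f_0$, and contains a cycle homologous to $C$ modulo two. In particular, it contains a simple cycle $\gamma$ with $\psi(\gamma)=1$.

In (b), condition \eqref{eq:monodromy} reads $\sigma(q)\ne q$, which has a solution. In (c), it reads $q^{-1}\ne q$ or $\sigma(q)^{-1}\ne q$. The former holds for any $q\ne0,\pm1$, and so does the latter if $\sigma=\id$. Suppose that $\sigma(q)=q^{-1}$ for all $q\ne0$. Applying $\sigma$ to $1+q$ gives $q^2+q+1=0$ for $q\ne0,-1$. Then $q^7=q$ identically, so $\D$ is commutative by Jacobson's theorem~\cite{Ja}, and the quadratic equation gives $|\D|\le4$. Thus \eqref{eq:monodromy} has a solution in every case.

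Lemma~\ref{lem:dual} gives a weighting with one defect, which lies on $\gamma$. Move it to $f_0$ along $\Delta$ by Lemma~\ref{lem:move}. The edges disjoint from $A$ still have weight $1$, so Lemma~\ref{lem:interpolation} gives a realization whose only defect is $f_0$.
\end{proof}

\subsection{Orientable Surfaces}

Here $Q$ is bipartite, and we color its vertices black and white. A weighting is a partial matrix $M$, with black rows and white columns, whose entries are specified and nonzero on the edges. If $M$ has a completion of rank at most $N$, then $M(u,u')=\xi_u(a_{u'})$ for some covectors $\xi_u$ and vectors $a_{u'}$. This is a point--hyperplane realization, and writing $\xi_u=h(a_u,\cdot)$ turns it into a realization in our sense. We first simplify $Q$ by face contraction, a standard operation on quadrangulations; see~\cite{Na}.

\begin{proof}[Proof of Theorem~\ref{thm:hermitian}\textup{(a)}]
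Let $p,q\in\D^\times$ with $pq\ne qp$. By induction on the number of faces, we construct a matrix of rank at most five whose only defect is $f_0$. Let $ac$ be an edge of $f_0$, with $a$ black, and let $f=(a,c,b,d)$ be the other face at this edge.

Suppose that $c,d$ are the only common neighbors of $a,b$. No other face contains both $a$ and $b$, since it would have the same boundary as $f$ and $S$ would be a sphere. Collapse $f$, identifying $a$ with $b$, $ac$ with $bc$, and $ad$ with $bd$. The result is a simple bipartite quadrangulation of $S$ with fewer faces. A matrix for it gives one for $Q$, with equal rows $a$ and $b$. The same argument applies to the pair $c,d$. We may therefore assume that each of the pairs $a,b$ and $c,d$ has a third common neighbor.

List the neighbors of $a$ in their order around $a$, from $c$ to $d$, without crossing $f$, and do the same at $b$. This gives two orders on the common neighbors of $a,b$. Likewise, the common neighbors of $c,d$ receive two orders, running from $a$ to $b$. Write $\mathbf 1$ for the matrix with all entries $1$.

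\smallskip\noindent
\emph{Case 1: for one of the pairs, the two orders differ.} By symmetry, suppose that they differ on common neighbors $w,w'$ of $a,b$. The diagonal $ab$ of $f$ and the paths $awb$, $aw'b$ form a theta graph. Because the orders differ, a thin neighborhood of this graph is a torus with one hole. We choose it disjoint from all vertices and edges that avoid $A=\{a,b,w,w'\}$.

Collapse the complement of this neighborhood to a base point, obtaining a map from $S$ to a torus. Puncture the torus at the midpoint of the diagonal. Its fundamental group is then free on two generators, and a loop around the puncture is their commutator, up to conjugacy and inversion. Send the generators to $p$ and $q$. Join the base point to the image of each vertex by a path, taken constant for the vertices outside $A$. An edge directed from black to white now determines a based loop, whose image in $\D^\times$ we take as its weight.

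The left side of \eqref{eq:coherent} is the image of the boundary loop of the face, so $f$ is the only defect. Move it to $f_0$ across $ac$. The specified entries of $M-\mathbf 1$ vanish outside the rows $a,b$ and the columns $w,w'$. Hence $M$ has a completion of rank at most five.

\smallskip\noindent
\emph{Case 2: for both pairs, the two orders agree.} Let $w$ be the first common neighbor of $a,b$ after $c$, and let $v$ be the first common neighbor of $c,d$ after $a$. Let $\gamma$ consist of the diagonal $ab$ and the path $awb$, and let $\gamma'$ consist of the diagonal $cd$ and the path $cvd$. These simple closed curves are two-sided and meet only inside $f$. Assign a factor to each corner of each face other than $f$, as follows.
\begin{itemize}
\item On the side of $\gamma$ toward $c$, the corners at $a,b$ have factor $p$, and those at $w$ have factor $p^{-1}$.
\item On the side of $\gamma'$ toward $a$, the corners at $c,d$ have factor $q$, and those at $v$ have factor $q^{-1}$.
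\item All other corners have factor $1$.
\end{itemize}
The weight of an edge is the factor at its black end times the factor at its white end, read in an incident face other than $f$. This is well defined. Indeed, for an edge of $\gamma\cup\gamma'$ both faces give $1$, and for any other edge the factors do not depend on the face. Every face other than $f$ satisfies \eqref{eq:coherent}, since its four factors cancel. On $f$ we have
\[
M(a,c)=pq,\qquad M(b,c)=p,\qquad M(b,d)=1,\qquad M(a,d)=q,
\]
so $f$ is a defect. Replacing $M(a,c)$ by $qp$ moves the defect to $f_0$.

Let $X$ be $M-\mathbf 1$ with row $v$ and column $w$ deleted. Its specified entries vanish outside the rows $a,b$ and the columns $c,d$. By the choice of $w$, if a column $u'\ne c,d$ of $X$ is adjacent to both $a$ and $b$, then $X(a,u')=X(b,u')=0$. Similarly, if a row $u\ne a,b$ is adjacent to both $c$ and $d$, then $X(u,c)=X(u,d)=0$. We can therefore complete $X$ so that
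\[
X(b,u')=X(a,u')\quad(u'\ne c,d),\qquad
X(u,d)=X(u,c)p^{-1}\quad(u\ne a,b),
\]
with zeros outside the rows $a,b$ and the columns $c,d$.

Subtract row $a$ from row $b$. This leaves in row $b$ only the entries $(1-q)p$ and $1-q$, in columns $c$ and $d$. Now subtract column $c$, multiplied on the right by $p^{-1}$, from column $d$. All remaining nonzero entries lie in row $a$ or column $c$, so $X$ has rank at most two. Restoring row $v$ and column $w$ and adding $\mathbf 1$ gives a completion of $M$ of rank at most five.
\end{proof}

\begin{remark}[Distinct points]
Our counterexamples may repeat points, whereas those of \cite{JLL} do not. For infinite $\D$, distinct points can be obtained at a bounded cost. In (b) and (c), suppose that $\iota(h)$ is larger by one. Enlarge $W$ inside $x_0^\perp$ to a totally isotropic space $W\oplus z\D$, and choose all $p_v$ orthogonal to $z$. Arbitrary multiples of $z$ may then be added to the $a_v$ without changing any pairing. In (a), for $r\ge6$, give the vectors one additional free coordinate and the covectors another. In both cases each point varies independently over an infinite set.
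\end{remark}

\section{Quadrangulations from Trees}\label{sec:trees}

To produce valid tilings outside the scope of the master theorem, we build surfaces in which a defect is detected by many disjoint families of four-cycles. A bound on the form will then force one of these families to be coherent.

\subsection{Square Systems}

Let $T$ be a finite tree with directed edges. We call its vertices \emph{nodes} and its edges \emph{arcs}.

\begin{definition}[Square system]
A \emph{square system} over $T$ is a connected simple graph $\Gamma$ whose edges are partitioned into four-cycles, called \emph{squares}, each placed on an arc of $T$. We require that every arc carry a square and that, for each vertex $v$ of $\Gamma$, the arcs carrying squares through $v$ form a subtree. A \emph{cap} is a square that is alone on an arc incident with a leaf; that leaf is a \emph{cap leaf}.
\end{definition}

To \emph{attach a cap} at a node is to add a pendant arc there, carrying the given square. In each square, call two opposite edges positive and the other two negative. For edge values $x_e$ in an abelian group, let $\chi(K)$ be the product of the values on the positive edges of a square $K$, divided by the product on its negative edges.

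\begin{lemma}\label{lem:system}
Let $\Gamma$ be a square system over $T$. By attaching bipartite quadrangulated disks to $\Gamma$, one can obtain a simple orientation-twisted quadrangulation $Q$ of a closed connected surface, with a signing and a node $\nu(f)$ for every face $f$, having the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The map $\nu$ is constant on each disk. The two faces at an edge of a square on an arc $\alpha$ are sent to the two ends of $\alpha$.
\item Every cap is a face. Each node $z$ other than a cap leaf has a face $g_z$ with $\nu(g_z)=z$ whose vertices induce a four-cycle. Distinct faces $g_z$ are at distance at least four.
\item Let $T_+$ and $T_-$ be the components of $T-\alpha$ containing the head and the tail of an arc $\alpha$. For all edge values in an abelian group,
\begin{equation}\label{eq:flux}
\prod_{K\text{ on }\alpha}\chi(K)
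=\prod_{\nu(f)\in T_+}\omega(f)
=\prod_{\nu(f)\in T_-}\omega(f)^{-1}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a vertex $v$. Represent each edge at $v$ by a copy of the arc carrying its square, directed forward if the edge is positive and backward if it is negative. Each square through $v$ contributes one copy in each direction. The resulting directed multigraph is connected and balanced, so it has an Euler circuit. This circuit orders the edges at $v$ cyclically, and assigns a node to each corner between consecutive edges.

Thicken $\Gamma$ to a surface with boundary using these cyclic orders, with a half-twist in every edge band; see \cite[Chapter~3]{MT}. The local orientations then disagree along every edge. The corners following an edge at its two ends lie on the same side of its band, and have the same node. The same holds for the preceding corners. Hence the node is constant along each boundary circle. Each circle has even length, since it preserves orientation. Its length is at least four, since $\Gamma$ is simple and has no vertex of degree one.

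The circle belonging to a cap leaf runs once around the cap, and we fill it with one face. Fill every other circle with two concentric rings of quadrilaterals on new vertices, and a central vertex joined to alternate vertices of the innermost cycle. The result is a simple quadrangulation. The disks are bipartite, so the local orientations extend to the new vertices and still disagree along every edge. Take the signing given by the proof of Lemma~\ref{lem:sign}, and let $\nu(f)$ be the node of the disk containing $f$. This gives (1). For (2), let $g_z$ be a face at the center of a disk with node $z$. It has distance two from $\Gamma$.

In the middle product of \eqref{eq:flux}, every edge cancels except those of the squares on $\alpha$. Such an edge is followed by a face at the head of $\alpha$ exactly when it is positive. This proves the first equality, and the second follows from \eqref{eq:product}.
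\end{proof}

A \emph{pair} is a set of two vertices. For disjoint pairs $\{u,u'\}$ and $\{w,w'\}$, the square \emph{joining} them is $(u,w,u',w')$.

\subsection{Anisotropic Forms}

\begin{proof}[Proof of Theorem~\ref{thm:anisotropic}]
Put $n=N(N-1)+1$. Take disjoint black pairs $X_{t,i}$ and white pairs $Y_{t,i}$, where $1\le t\le n$ and $i\in\{0,1\}$. Start with a path $z_0,\ldots,z_n$, whose arc $t$ runs from $z_{t-1}$ to $z_t$. Place the square joining $X_{t,i}$ and $Y_{s,j}$ on arc $t$ if $i=j$, and on arc $s$ otherwise. Attach the square joining any two pairs of the same color as a cap at $z_n$.

Every vertex lies on a square of every arc of the path, so this is a square system $\Gamma$. Let $Q$ be given by Lemma~\ref{lem:system}, and mark $f_0=g_{z_0}$. Since $Q$ is orientation-twisted and contains a triangle, its surface is nonorientable. Its Euler genus is at most the number of edges of $\Gamma$, which is $O(N^4)$.

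Let $h$ be anisotropic over a field, and take a realization coherent on all faces other than $f_0$. To a pair $\{u,u'\}$ associate the bivector $a_u\wedge a_{u'}$. For the Hermitian form
\[
h_2(a\wedge b,c\wedge d)=h(a,c)h(b,d)-h(a,d)h(b,c)
\]
on $\Lambda^2V$, the square joining two pairs is coherent exactly when their bivectors are orthogonal. A nonzero bivector $a\wedge b$ is nonisotropic, since $h$ is nondegenerate on every subspace. The caps are coherent, so the nonzero bivectors of each color are linearly independent. At most $2\binom N2<n$ pairs therefore have a nonzero bivector. Choose $t$ such that the bivectors of $X_{t,0},X_{t,1},Y_{t,0},Y_{t,1}$ all vanish. Then every square on arc $t$ is coherent.

By Lemma~\ref{lem:system}(1), the coloring extends to a proper two-coloring of the union of the disks with nodes $z_0,\ldots,z_{n-1}$. On an edge $e=uw$ of this union, with $u$ black, put $x_e=h(a_u,a_w)$, and put $x_e=1$ elsewhere. In this union a face is coherent exactly when $\omega=1$, and a square is coherent exactly when $\chi=1$. Formula \eqref{eq:flux} for arc $t$ now reads $1=\omega(f_0)^{-1}$. Hence $f_0$ is coherent.
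\end{proof}

\section{Sharpness for Symmetric Forms}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Let $\beta$ be a nondegenerate symmetric bilinear form over a field, with $\iota(\beta)\le3$. There is a simple marked quadrangulation that is valid for $\beta$ and is not orientation-twisted.
\end{theorem}

Random caps will force almost all vectors of a realization into three subspaces on which $\beta$ has rank one. We then show that a defect requires one of their radicals to have dimension at least four. Throughout this section, put
\[
\delta=\frac1{100(N+1)},\qquad \eta=\frac{\delta}{N+1},\qquad \varepsilon=\frac{\eta^2}{2}.
\]
The integer $n$ is sufficiently large in terms of $N$.

\subsection{Almost Coherent Families}

Let $(a_v)_{v\in R}$ be a finite family of vectors. A quadruple $(u,w,u',w')\in R^4$ is \emph{good} if its four cyclically consecutive pairings are nonzero and
\[
\beta(a_u,a_w)\beta(a_{u'},a_{w'})=\beta(a_{u'},a_w)\beta(a_u,a_{w'}).
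\]
Otherwise it is \emph{bad}.

\begin{lemma}\label{lem:rankone}
If at most $\varepsilon|R|^4$ quadruples are bad, then there is a subspace $U$ on which $\beta$ has rank one, such that $a_v\in U\setminus\rad U$ for all but at most $\delta|R|$ indices $v$.
\end{lemma}

\begin{proof}
For $Z\subseteq V$, let $\mu(Z)$ be the proportion of indices with $a_v\in Z$. Choose a subspace $U$ minimizing $\mu(V\setminus U)+\eta\dim U$. Then $\mu(V\setminus U)\le N\eta$, and $\mu(U\setminus U')\ge\eta$ for every proper subspace $U'$ of $U$.

By averaging, fix $u,w$ such that $(u,w,u',w')$ is bad for at most $\varepsilon|R|^2$ choices of $(u',w')$. In particular, $\beta(a_u,a_w)\ne0$. The bilinear form
\[
b(x,y)=\beta(a_u,a_w)\beta(x,y)-\beta(x,a_w)\beta(a_u,y)
\]
vanishes at $(a_{u'},a_{w'})$ for all the other choices. Suppose that $b$ is nonzero on $U\times U$. Then a proportion at least $\eta$ of the $a_{u'}$ lie in $U$ outside its left kernel. Each of them has $b(a_{u'},a_{w'})\ne0$ for a proportion at least $\eta$ of the indices $w'$. This contradicts $\varepsilon<\eta^2$, so $\beta$ has rank at most one on $U$.

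A quadruple whose first two vectors lie in $\rad U$ is bad, so $\mu(\rad U)<\eta$. Thus $\mu(U\setminus\rad U)\ge1-\delta>0$, and the rank is exactly one.
\end{proof}

\subsection{The Construction}

The vertex set of $\Gamma$ consists of seven \emph{blocks}
\[
E_0,\ E_1,\ E_2,\ E_3,\ L_1,\ L_2,\ L_3,
\]
each a copy of $\mathbb Z/n\times\mathbb Z/3\times\{0,1\}$. Fixing the first coordinate in a block gives a \emph{group}, and fixing the first two gives a \emph{pair}. Thus a block has $n$ groups of three pairs each. For $1\le i\le3$, put
\[
R_i=E_0\cup E_1\cup E_2\cup E_3\cup L_i.
\]
We use three kinds of squares.

\smallskip\noindent
\emph{Test squares.} We say that $E_j$ \emph{tests} $L_i$ if $0\le j\le3$ and $j\ne i$, and that $E_j$ tests $E_i$ if $1\le i<j\le3$. In both cases the two blocks lie in $R_i$. Suppose that $B$ tests $B'$, and let $t\in\mathbb Z/n$ index a group of $B$. The vertices $v=(s,p,0)$ and $v'=(s+t,p,1)$ of $B'$ are called \emph{partners} for $t$. For all such partners, take the three squares joining $\{v,v'\}$ to the pairs of the group $t$. These are \emph{tests} of $v$ and of $v'$.

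The test squares are edge-disjoint. Each vertex has at most $9n$ tests, and its partners for the $n$ groups of a block $B$ are distinct.

\smallskip\noindent
\emph{Random squares.} We use the bound of R\'onyai, Babai, and Ganapathy~\cite{RBG}: over any field, $M$ polynomials of degree at most $d$ in $s$ variables have at most $\binom{Md+s}{s}$ zero-patterns. A zero-pattern is the set of those polynomials that vanish at a given point. Combining this bound with a counting argument to exclude low-dimensional representations is a standard method, also found in~\cite{RBG}.

\begin{lemma}\label{lem:random}
There are disjoint families $\mathcal F_i$ of four-cycles on $R_i$, for $1\le i\le3$, with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Each member of $\mathcal F=\mathcal F_1\cup\mathcal F_2\cup\mathcal F_3$ meets four different groups, and two members meet at most one common group.
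\item If a family $(a_v)_{v\in R_i}$ makes all members of $\mathcal F_i$ good, then it has at most $\varepsilon|R_i|^4$ bad quadruples.
\item For each vertex, at most $4\sqrt n$ of its tests share an edge with a member of $\mathcal F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sample $m=\lceil n^{5/4}\rceil$ quadruples from each $R_i^4$, uniformly and independently. Discard each sample that meets a group twice or shares two groups with another sample, and let $\mathcal F_i$ consist of the survivors from $R_i^4$. This gives (1). The expected number of discarded samples is $O(m/n+m^2/n^2)=O(\sqrt n)$. With probability tending to one, at most $n$ are discarded.

The set of bad quadruples of a family $(a_v)_{v\in R_i}$ is determined by the zero-pattern of $O(n^4)$ polynomials of degree at most four in $30nN$ variables. There are therefore only $\exp(O(Nn\log n))$ such sets. A fixed set of density greater than $\varepsilon$ receives at most $n$ samples with probability at most
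\[
\binom mn(1-\varepsilon)^{m-n}\le\exp\bigl(-\varepsilon n^{5/4}+O(n\log n)\bigr).
\]
By the union bound, with probability tending to one, each of these sets of density greater than $\varepsilon$ contains a survivor. This gives (2).

The tests of a vertex use $O(n)$ edges, so a sample contains one of these edges with probability $O(1/n)$. The probability that at least $j=\lceil\sqrt n\rceil$ samples do so is at most $\binom mj\,O(1/n)^j\le O(n^{-1/4})^j$. Each sample shares an edge with at most four tests. A union bound over the $42n$ vertices gives (3).
\end{proof}

Fix these families, and delete every test square that shares an edge with a member of $\mathcal F$.

\smallskip\noindent
\emph{Cut squares.} Put
\[
E_0^+=E_0\cup E_1\cup E_2\cup E_3,\qquad
E_i^+=E_i\cup L_i,\qquad L_i^+=L_i\qquad(1\le i\le3).
\]
The $36$ possible edges between two groups split into three \emph{matchings}. The matching indexed by $c\in\mathbb Z/3$ consists of the three squares joining pair $p$ of the first group to pair $p+c$ of the second, for $p\in\mathbb Z/3$. For each group $t$ of a block $B$, and each other group $t'$ contained in $B^+$, choose a matching between $t$ and $t'$. Its squares are called \emph{cut squares} of $t$.

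Two given groups require at most two matchings, and by Lemma~\ref{lem:random}(1) at most one of their three matchings contains an edge of a member of $\mathcal F$. We may therefore choose all cut squares edge-disjoint from one another and from $\mathcal F$. They are also edge-disjoint from the tests. Indeed, a cut square lies within a block, or between $E_0$ and $E_i$, or between $E_i$ and $L_i$, and no test does.

\smallskip\noindent
\emph{The surface.} For each block $B$, take a path $P(B)$ with $n$ arcs, one for each group of $B$. Place the cut squares of a group on its arc. Assemble these paths into a tree with three leaves as follows. One end of $P(E_0)$ is called $o_1$, and the other is called both $o_2$ and $o_3$. For $1\le i\le3$, the path $P(E_i)$ starts at $o_i$ and is continued by $P(L_i)$, which ends at a leaf $z_i$. Attach as caps at $o_i$ the members of $\mathcal F_i$ and the remaining tests of the vertices in $E_i\cup L_i$.

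The cut squares through a vertex $v$ occupy exactly the paths $P(B)$ with $v\in B^+$. Their union is $P(E_0)$ for $v\in E_0$. For $i\ge1$, it is $P(E_0)\cup P(E_i)$ for $v\in E_i$, and $P(E_i)\cup P(L_i)$ for $v\in L_i$. This union is connected, and contains $o_j$ whenever $v\in R_j$. The graph $\Gamma$ is connected: two groups of one block are connected by their two matchings, and cut squares link all the blocks. We have therefore defined a square system.

Apply Lemma~\ref{lem:system} to obtain $Q$, and write $g_i=g_{z_i}$. Remove the interiors of $g_2$ and $g_3$, and identify their boundaries so that edges of equal sign are matched. By Lemma~\ref{lem:system}(2), the result is a simple quadrangulation $Q'$ of a closed connected surface. Mark $f_0=g_1$.

The quadrangulation $Q'$ is not orientation-twisted. Indeed, removing the two disjoint faces $g_2,g_3$ from $Q$ leaves a connected surface. A signing of $Q'$ would therefore agree with that of $Q$ up to a global sign. But the signing of $Q$ gives equal signs to the two faces at an identified edge. So $Q'$ has no signing, and Lemma~\ref{lem:sign} applies.

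\subsection{Validity}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that $Q'$ has a realization whose only defect is $f_0$. Pull it back to $Q$, and put $x_{uv}=\beta(a_u,a_v)$. The identification gives $\omega(g_2)=\omega(g_3)$, so \eqref{eq:product} gives $\omega(g_1)\omega(g_2)^2=1$. Since $\omega(g_1)\ne1$, none of the three values $\omega(g_i)$ is $1$. Each arc of a path $P(B)$ separates one of the leaves $z_i$ from the other two. By \eqref{eq:flux},
\begin{equation}\label{eq:cut}
\text{every group has a noncoherent cut square.}
\end{equation}

All caps are coherent. Lemmas~\ref{lem:random}(2) and~\ref{lem:rankone}, applied to $R_i$, give subspaces $U_1,U_2,U_3$ on which $\beta$ has rank one. Call a vertex $v$ \emph{exceptional} if, for some $i$, we have $v\in R_i$ and $a_v\notin U_i\setminus\rad U_i$. There are at most $90\delta n$ exceptional vertices.

We claim that every block $B$ has a vector $y_B$ such that
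\begin{enumerate}[label=\textup{(\roman*)}]
\item $y_B\in\rad U_i$ whenever $B\subseteq R_i$;
\item $\beta(a_v,y_B)=0$ for every $v$ in a block tested by $B$;
\item $\beta(a_v,y_B)\ne0$ for some $v\in B^+$.
\end{enumerate}
Choose a set $Z$ of at most $N$ vertices in the blocks tested by $B$, whose vectors span the vectors of all vertices in those blocks. Exclude a group of $B$ if it contains an exceptional vertex, if the partner of some $v\in Z$ for this group is exceptional, or if a test of some $v\in Z$ by this group was deleted. The number of excluded groups is at most
\[
90\delta n+N\bigl(90\delta n+4\sqrt n\bigr)=0.9\,n+4N\sqrt n<n.
\]
Take a remaining group. By \eqref{eq:cut}, it has a pair $\{w,w'\}$ that is a diagonal of one of its noncoherent cut squares. Put
\[
c=\frac{\beta(a_w,a_w)}{\beta(a_w,a_{w'})},\qquad y_B=a_w-ca_{w'}.
\]
Since $w,w'$ are not exceptional and $\beta$ has rank one on each $U_i$, this vector is defined and satisfies (i).

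A square $(u,w,u',w')$ is coherent exactly when
\[
\frac{\beta(a_u,a_w)}{\beta(a_u,a_{w'})}=\frac{\beta(a_{u'},a_w)}{\beta(a_{u'},a_{w'})},
\]
and the left side equals $c$ exactly when $\beta(a_u,y_B)=0$. For the noncoherent cut square the two sides are not both $c$, which gives (iii). Now let $v\in Z$, with partner $v'$. The block $B$ and the vertex $v'$ lie in a common $R_i$, and $a_{v'}\in U_i$. Hence $\beta(a_{v'},y_B)=0$ by (i). The test $(v,w,v',w')$ is coherent, so $\beta(a_v,y_B)=0$. By linearity this gives (ii), and proves the claim.

Write $y_j=y_{E_j}$. For $1\le i\le3$, property (iii) gives a vertex of $E_i\cup L_i$ whose vector is not orthogonal to $y_i$. By (ii), this vector is orthogonal to $y_j$ for $j>i$. Hence $y_1,y_2,y_3$ are linearly independent. They lie in each $\rad U_i$, and $\dim\rad U_i\le\iota(\beta)\le3$. Therefore
\[
\rad U_1=\rad U_2=\rad U_3=\langle y_1,y_2,y_3\rangle.
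\]
In particular, this space contains $y_0$ and all the $y_{L_i}$.

By (iii), choose $v_i\in L_i$ with $\beta(a_{v_i},y_{L_i})\ne0$. By (ii), the vector $a_{v_i}$ is orthogonal to $y_j$ for all $j\ne i$, including $j=0$. Since it is not orthogonal to the whole radical, $\beta(a_{v_i},y_i)\ne0$. Write $y_0=c_1y_1+c_2y_2+c_3y_3$. Pairing with $a_{v_i}$ gives $c_i=0$. Thus $y_0=0$, contrary to (iii). Hence $(Q',f_0)$ is valid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Orientation-twisted quadrangulations are valid by the polarity master theorem. If $\iota(\beta)\ge4$, no other simple quadrangulation is valid, by Theorem~\ref{thm:hermitian}(c). If $\iota(\beta)\le3$, Theorem~\ref{thm:sharp} provides one that is.
\end{proof}

\end{document}
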